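\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\kall}{\kappa_{\mathrm{all}}}
\newcommand{\klarge}{\kappa_{\mathrm{large}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{S\arabic{lem}}

\title{Sharp Efficiency Bounds for Locally Optimal Designs of A/B Tests with Covariates and Network Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the users in an A/B test form a network, the precision of the estimated treatment effect depends on an unknown correlation parameter.
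For the conditional autoregressive model with covariates, Zhang and Kang proved that the precision is concave in this parameter, and proposed to optimize the design at the prior mean.
In this paper, we determine how much such a locally optimal design can lose.
We first strengthen concavity to a complete description of the possible precision curves.
For every prior and every plug-in value, we then find the exact worst-case efficiency, both over all networks and over large networks with few covariates.
Over all networks, the prior mean is the unique best plug-in value.
Under the uniform prior its worst-case efficiency is about $0.8356$, and one covariate suffices to approach this value.
Finally, we show that a balanced design with efficiency $2/\pi-\varepsilon$ can be computed in randomized polynomial time, whereas reaching $2/\pi+\varepsilon$ is NP-hard.
\end{abstract}

\section{Introduction}\label{sec:intro}

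An online service that wants to compare two versions of a product usually splits its users into two groups and runs an A/B test.
Before the test starts, the experimenter often knows the covariates of the users and the friendships among them.
Both can be used to choose a split that estimates the treatment effect more precisely than a random one.

The best split depends on how strongly the outcomes of friends are correlated, and this is unknown at the design stage.
A Bayesian optimal design averages the criterion over a prior distribution of the correlation.
A locally optimal design plugs in a single value \citep{chaloner}.
The second approach is simpler, and \citet{zk} found that it works well on synthetic and real networks.
An experimenter who adopts it would like to know how large the loss can be on a new network, and which plug-in value is the safest.
We answer these questions with the best possible constants.

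Section \ref{sec:lit} relates our results to earlier work.
Section \ref{sec:model} sets up the model and describes all possible precision curves.
Section \ref{sec:local} contains the main theorem on the efficiency of locally optimal designs.
Section \ref{sec:alg} determines the efficiency that can be reached in polynomial time.
We evaluate the constants in Section \ref{sec:num} and discuss limitations in Section \ref{sec:con}.
All proofs are in the Supplement.

\section{Previous Work and Our Contribution}\label{sec:lit}

\subsection{Existing Literature}

Designs for correlated errors are a classical subject; see \citet{kw} for autoregressive errors on a line.
For network-correlated outcomes, \citet{basse} developed model-assisted designs, and \citet{pokhilko} studied the conditional autoregressive (CAR) model without covariates.

The closest work is \citet{zk}, who added covariates to the CAR model.
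Their Theorem 1 says that the precision is concave in the correlation parameter.
Hence the local criterion at the prior mean is an upper bound for the Bayesian criterion.
They also bound the gap between the two criteria up to a Taylor remainder, but note that these bounds are too large to be useful.
Their evidence for robustness consists of simulations and of correlations computed over random designs.
Later, \citet{zhang} developed rerandomization algorithms for related graph cut criteria.
We are not aware of an earlier efficiency guarantee for the locally optimal design in this model.

On the computational side, a positive semidefinite quadratic form can be maximized over $\{-1,1\}^n$ within the factor $2/\pi$ \citep{nesterov}, and any larger constant is NP-hard to reach \citep{briet}.
\citet{bhat} used this approximation for A/B tests with no network and no constraint on the group sizes.
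\citet{thiy} used semidefinite programming and Gaussian rounding for a different network model, which includes interference.

\subsection{Differences and New Contributions}

Our main contribution is Theorem \ref{thm:main}.
It gives lower bounds on the efficiency of the locally optimal design, together with connected networks on which the bounds are approached.
Theorem \ref{thm:rep} and Corollary \ref{cor:mean} sharpen Theorem 1 and Corollary 1 of \citet{zk}.
Theorem \ref{thm:alg} shows that the factor $2/\pi$ survives the requirement of equal group sizes.

Several tools are borrowed.
The representation in Theorem \ref{thm:rep} is a finite form of the representation of operator means by harmonic means \citep{kubo}, and Lemma \ref{lem:sandwich} uses the principal representations of moment theory \citep{karlin}.
We give direct proofs of both.
The algorithm combines the conditioning method of \citet{barak} and \citet{rt}, shrunken biases as in \citet{austrin}, the Gaussian projection argument of \citet{rietz}, and pipage rounding \citep{ageev}.

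\section{The Design Criterion with Network Connection}\label{sec:model}

Consider a simple graph on $n$ users with no isolated nodes.
Let $\bm W$ be its adjacency matrix, $\bm D$ the diagonal matrix of degrees, $m=\tr\bm D$, and $\Delta$ the largest degree.
The $n\times(p+1)$ matrix $\bm F$ contains the column $\bm 1$ and $p\le n-2$ covariates, and has full column rank.
A design is an element of
\[
\mathcal X=\{\bm x\in\{-1,1\}^n:\ |\bm 1^\top\bm x|\le 1\}.
\]
The outcome vector is normal with mean $\theta\bm x+\bm F\bm\beta$ and covariance $\sigma^2\bm R^{-1}$, where $\bm R=\bm D-\rho\bm W$ and $0\le\rho<1$.
The generalized least squares estimator of $\theta$ has variance $\sigma^2/T(\bm x,\rho)$, where
\begin{equation}\label{eq:T}
T(\bm x,\rho)=\min_{\bm\beta}\,(\bm x-\bm F\bm\beta)^\top\bm R(\bm x-\bm F\bm\beta)=\bm x^\top\bm K(\rho)\bm x
\end{equation}
and $\bm K(\rho)=\bm R-\bm R\bm F(\bm F^\top\bm R\bm F)^{-1}\bm F^\top\bm R$.
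This matrix is positive semidefinite and satisfies $\bm K(\rho)\bm 1=\bm 0$.

To describe how $T$ depends on $\rho$, define
\[
h_\lambda(\rho)=\frac{1-\rho^2}{1-\lambda\rho},\qquad -1\le\lambda\le1 .
\]
These are the weighted harmonic means of $h_{-1}(\rho)=1-\rho$ and $h_1(\rho)=1+\rho$.
Choose a basis $\bm v_0,\dots,\bm v_p$ of the column space $\col\bm F$, and define vectors $\bm b_j$, by
\begin{equation}\label{eq:basis}
\bm v_j^\top\bm D\bm v_k=\delta_{jk},\qquad \bm v_j^\top\bm W\bm v_k=\lambda_j\delta_{jk},\qquad \bm b_j=(\bm W-\lambda_j\bm D)\bm v_j .
\end{equation}
The numbers $\lambda_j\in[-1,1]$ measure the network autocorrelation of the covariates and do not depend on the design.
Let $J=\{j:|\lambda_j|<1\}$.

\begin{theorem}\label{thm:rep}
For every design $\bm x$ there are $w_+,w_-\ge0$ such that, for all $\rho\in[0,1)$,
\begin{equation}\label{eq:rep}
T(\bm x,\rho)=w_+h_1(\rho)+w_-h_{-1}(\rho)+\sum_{j\in J}\frac{(\bm b_j^\top\bm x)^2}{1-\lambda_j^2}\,h_{\lambda_j}(\rho).
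\end{equation}
The weights add up to $T(\bm x,0)\le m$.
Conversely, take any finite combination of the $h_\lambda$ with rational $\lambda$'s and positive rational weights of total at most one.
It equals $T(\bm x,\cdot)/m$ for some network, covariates and design.
\end{theorem}

Each $h_\lambda$ is concave, so the concavity theorem of \citet{zk} follows.
The converse shows that Theorem \ref{thm:rep} describes the possible curves $T(\bm x,\cdot)/m$ exactly, up to taking limits.

Now let $\rho$ have an arbitrary prior distribution on $[0,1)$ with mean $\mu$.
The Bayesian criterion and the efficiency of a design are
\[
\bar T(\bm x)=\E[T(\bm x,\rho)],\qquad \eff(\bm x)=\frac{\bar T(\bm x)}{\max_{\bm x'\in\mathcal X}\bar T(\bm x')}.
\]
A point mass at $\rho_t$ gives the usual efficiency at the true value $\rho_t$.
The gap between the local and the Bayesian criteria has an exact expression.

\begin{proposition}\label{prop:gap}
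For every design,
\[
T(\bm x,\mu)-\bar T(\bm x)=\sum_{j\in J}\frac{(\bm b_j^\top\bm x)^2}{(1-\lambda_j\mu)^2}\,\E\left[\frac{(\rho-\mu)^2}{1-\lambda_j\rho}\right].
\]
\end{proposition}

Thus the matrix $\bar{\bm K}=\E[\bm K(\rho)]$ is obtained from $\bm K(\mu)$ by one eigenvalue problem of order $p+1$ and $|J|$ scalar integrals.

\section{Efficiency of the Locally Optimal Design}\label{sec:local}

Fix a plug-in value $\rho_0\in(0,1)$.
A design is \emph{locally optimal} if it maximizes $T(\cdot,\rho_0)$ over $\mathcal X$.
For a positive function $f$ of $\rho$, write
\[
r(f)=\frac{\E[f(\rho)]}{f(\rho_0)} .
\]
Let $\mathcal S$ be the family of curves
\begin{equation}\label{eq:simple}
f(\rho)=\left[\frac{\alpha}{1-\nu_1\rho}+\frac{1-\alpha}{1-\nu_2\rho}\right]^{-1},\qquad \alpha\in[0,1],\quad \nu_1,\nu_2\in[-1,1].
\end{equation}
It contains every $h_\lambda$, by taking $\nu_1=-1$, $\nu_2=1$ and $\alpha=(1+\lambda)/2$.
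Put $\mathcal S_0=\{f\in\mathcal S:f(\rho_0)\ge1\}$, and define
\[
\kall=\frac{\min_{|\lambda|\le1}r(h_\lambda)}{\max_{|\lambda|\le1}r(h_\lambda)},\qquad
\klarge=\frac{\min_{f\in\mathcal S_0}r(f)}{\max_{f\in\mathcal S_0}r(f)}.
\]
These constants depend only on the prior and on $\rho_0$.

\begin{theorem}\label{thm:main}
The following hold for every prior on $[0,1)$ and every $\rho_0\in(0,1)$.
\begin{enumerate}
\item[(a)] For every network and all covariates, every locally optimal design $\bm x_0$ has $\eff(\bm x_0)\ge\kall$.
\item[(b)] It also satisfies
\[
\eff(\bm x_0)\ge\klarge-\frac{4(p+1)\Delta}{\rho_0\,m}.
\]
\item[(c)] Both constants are best possible.
For each $\varepsilon>0$ there is a sequence of connected networks with $n\to\infty$, $\Delta/m=O(1/n)$ and $p=n-3$ covariates on which every locally optimal design has efficiency at most $\kall+\varepsilon$.
The same holds with $\klarge+\varepsilon$ for any fixed $p\ge22$, and for any fixed $p\ge1$ if $\rho_0=\mu$.
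\end{enumerate}
\end{theorem}

So $\kall$ is the exact worst-case efficiency, and $\klarge$ is the exact worst-case efficiency in the limit $(p+1)\Delta/m\to0$.
The second constant can be larger because in this limit a random design already gives $T$ at least about $m$.
The locally optimal design must do as well, which leads to the restriction $f(\rho_0)\ge1$.

We first apply the theorem to the choice $\rho_0=\mu$ proposed by \citet{zk}.

\begin{corollary}\label{cor:mean}
Let $\mu>0$ and $\kappa_*=\min_{|\lambda|\le1}\E[h_\lambda(\rho)]/h_\lambda(\mu)$.
\begin{enumerate}
\item[(i)] Every design satisfies $\kappa_*T(\bm x,\mu)\le\bar T(\bm x)\le T(\bm x,\mu)$, and $\kappa_*$ cannot be increased.
\item[(ii)] We have $\kall=\kappa_*$ if $\rho_0=\mu$, and $\kall<\kappa_*$ for every other $\rho_0$.
\item[(iii)] Suppose that the prior is symmetric about $\mu$ and that $\rho_0=\mu$.
For each fixed $p\ge1$, the infimum of $\eff(\bm x_0)$ over all networks with $p$ covariates equals $\kappa_*$.
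\end{enumerate}
\end{corollary}

Without covariates the set $J$ is empty, and plugging in $\mu$ loses nothing.
By (iii), for a symmetric prior the whole worst-case loss appears with the first covariate.
Next we consider a fixed true value of the correlation.

\begin{corollary}\label{cor:point}
Let the prior be a point mass at $\rho_t$, and let $d=|\rho_t-\rho_0|/(1-\rho_t\rho_0)$. Then
\[
\kall=\frac{1-d}{1+d},\qquad
\klarge=\begin{cases}1-d,&\rho_t\ge\rho_0,\\ 1/(1+d),&\rho_t\le\rho_0.\end{cases}
\]
\end{corollary}

The lower bound $(1-d)/(1+d)$ also follows from a direct comparison of $\bm D-\rho_t\bm W$ with $\bm D-\rho_0\bm W$.
The corollary shows that this bound is sharp, and gives the exact improvement on large networks.

\section{A Semidefinite Approach to Obtain Near-Optimal Designs}\label{sec:alg}

Theorem \ref{thm:main} measures the loss from replacing the prior by one value.
A second loss arises when the integer program cannot be solved exactly.
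By Proposition \ref{prop:gap} we can work with the Bayesian criterion directly, and the local criterion is the special case of a point mass.

\begin{theorem}\label{thm:alg}
Fix a prior and $\varepsilon>0$.
\begin{enumerate}
\item[(a)] Given $\bar{\bm K}$, a randomized polynomial-time algorithm returns $\bm x\in\mathcal X$ with expected efficiency at least $2/\pi-\varepsilon$.
\item[(b)] It is NP-hard to find $\bm x\in\mathcal X$ with efficiency at least $2/\pi+\varepsilon$, even when the network is a perfect matching.
\end{enumerate}
\end{theorem}

The difficulty in (a) is that the usual sign rounding can produce groups of very different sizes.
The algorithm therefore conditions a semidefinite relaxation on a few users, which makes most pairs of users nearly uncorrelated.
It then applies a damped threshold rule that keeps the factor $2/\pi$ and is nearly balanced.
A last step restores exact balance.

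\section{Numerical Values of the Bounds}\label{sec:num}

For the uniform prior and $\rho_0=1/2$, integration gives
\[
r(h_\lambda)=\frac{4-2\lambda}{3}\left[\frac1{\lambda^2}+\frac1{2\lambda}+\frac{(1-\lambda^2)\log(1-\lambda)}{\lambda^3}\right],
\]
with limits $8/9$ at $\lambda=0$ and $1$ at $\lambda=1$.
Numerical minimization gives $\kappa_*\approx0.8356$, at $\lambda\approx0.65$.
Since $T(\bm x,1/2)\le3m/2$, the gap between the two criteria is below $m/4$.
For comparison, \citet{zk} report the gap bounds $902.4$ and $650.1$ for a random network in which $m$ has expectation $612.5$.

Table \ref{tab} shows that the guarantee at an individual value $\rho_t$ can be much weaker.
To protect a large network against all $\rho_t\in[0.1,0.9]$, one should equate the values of $\klarge$ at the two endpoints.
This gives $\rho_0=91/118\approx0.77$, and raises the guarantee from $3/11$ to $11/19$.

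\begin{table}[ht]
\centering
\caption{Exact worst-case efficiency of the locally optimal design with $\rho_0=1/2$.}\label{tab}
\begin{tabular}{l|cccc}
$\rho_t$&0.1&0.3&0.7&0.9\\\hline
$\kall$&$11/27$&$13/21$&$9/17$&$3/19$\\
$\klarge$&$19/27$&$17/21$&$9/13$&$3/11$
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}

We have found the exact worst-case efficiency of locally optimal designs in the CAR model, and the exact limit of polynomial-time approximation.
The results support plugging in the prior mean when the aim is average precision.
They also show that no design chosen at $\rho_0=1/2$ can be assumed to be efficient when the true correlation is close to one.

Some limitations remain.
Theorem \ref{thm:main} concerns exact maximizers of the local criterion, and not the output of the hybrid formulation of \citet{zk}.
We have not tried to minimize the number $22$.
For $\rho_0\ne\mu$ and fewer covariates, the bound in (b) holds but may not be sharp.
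The algorithm in Theorem \ref{thm:alg} uses a semidefinite program of size $n^{O(\varepsilon^{-4})}$, so it is mainly of theoretical interest.
The hardness proof uses many covariates, and we leave open the best approximation factor for fixed $p$.

\newpage
\begin{center}{\Large\bf Supplement: Proofs and Derivations}\end{center}

Let $\mathcal C$ be the cone of finite nonnegative combinations of the $h_\lambda$.
Since $h_\lambda(0)=1$ and $h_\lambda(\rho)$ is nondecreasing in $\lambda$, every $f\in\mathcal C$ satisfies
\begin{equation}\label{eq:envelope}
(1-\rho)f(0)\le f(\rho)\le(1+\rho)f(0),\qquad 0\le\rho<1.
\end{equation}

\section*{S1. Proofs of Theorem \ref{thm:rep} and Proposition \ref{prop:gap}}

\begin{lem}\label{lem:rep}
Let $\bm D$ be any positive definite matrix, and let $\bm W$ be symmetric with $\bm D\pm\bm W$ positive semidefinite.
Let $\bm F$ have full column rank and let $\bm x$ be any real vector.
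With the definitions \eqref{eq:T} and \eqref{eq:basis}, the representation \eqref{eq:rep} holds for some $w_+,w_-\ge0$.
\end{lem}

\begin{proof}
The basis in \eqref{eq:basis} exists by simultaneous diagonalization, and $|\lambda_j|\le1$ because $\bm D\pm\bm W\succeq0$.
If $\lambda_j=\pm1$, then $\bm v_j^\top(\bm D\mp\bm W)\bm v_j=0$, so $\bm b_j=\bm 0$.
Put $\bm u=\bm x-\sum_j(\bm v_j^\top\bm D\bm x)\bm v_j$.
Then $\bm v_j^\top\bm D\bm u=0$ and $\bm v_j^\top\bm W\bm u=\bm b_j^\top\bm x$.
Replacing $\bm x$ by $\bm u$ does not change \eqref{eq:T}, and the minimization separates over the $\bm v_j$.
For all $\rho\in(-1,1)$ this gives
\begin{equation}\label{eq:poles}
T(\bm x,\rho)=\bm u^\top\bm D\bm u-\rho\,\bm u^\top\bm W\bm u-\sum_{j\in J}\frac{\rho^2(\bm b_j^\top\bm x)^2}{1-\lambda_j\rho}.
\end{equation}
On the other hand,
\begin{equation}\label{eq:h}
h_\lambda(\rho)=1+\lambda\rho-\frac{(1-\lambda^2)\rho^2}{1-\lambda\rho}.
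\end{equation}
Hence $T(\bm x,\rho)$ minus the sum over $J$ in \eqref{eq:rep} is an affine function $L(\rho)$.
For $j\in J$ we have $h_{\lambda_j}(\rho)\to0$ as $\rho\to\pm1$.
Since $T\ge0$ on $(-1,1)$, it follows that $L(\pm1)\ge0$.
Take $w_\pm=L(\pm1)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
For a graph, $\bm z^\top(\bm D\pm\bm W)\bm z$ is the sum of $(z_i\pm z_j)^2$ over the edges, so Lemma \ref{lem:rep} applies.
Also, $T(\bm x,0)\le\bm x^\top\bm D\bm x=m$.

For the converse, let $\lambda$ be rational and take a perfect matching of suitable size.
Let $\bm x$ have opposite signs at the two ends of a fraction $(1+\lambda)/2$ of the edges.
Give the signs $(+,+)$ to half of the other edges and $(-,-)$ to the rest.
Write $\bm x=\bm u_-+\bm u_+$, where $\bm u_-$ is supported on the edges with opposite signs and $\bm u_+$ on the others.
Both vectors are orthogonal to $\bm 1$, and $\bm W\bm u_\pm=\pm\bm u_\pm$.
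If $|\lambda|<1$, use the covariate $\bm z=(1-\lambda)\bm u_--(1+\lambda)\bm u_+$. Then
\[
\bm x^\top\bm W\bm x=-\lambda m,\quad \bm z^\top\bm x=0,\quad \bm z^\top\bm z=-\bm z^\top\bm W\bm x=(1-\lambda^2)m,\quad \bm z^\top\bm W\bm z=\lambda\,\bm z^\top\bm z .
\]
By \eqref{eq:poles} and \eqref{eq:h}, $T(\bm x,\cdot)=mh_\lambda$.
For $\lambda=\pm1$ the same holds with no covariate, and the covariate $\bm z=\bm x$ gives $T=0$.
Finally, $T$ and $m$ are additive over disjoint unions in which each part has its own intercept and covariates.
This produces all the stated combinations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
The function $\psi(\rho)=\rho^2/(1-\lambda\rho)$ satisfies
\begin{equation}\label{eq:remainder}
\psi(\rho)-\psi(\mu)-\psi'(\mu)(\rho-\mu)=\frac{(\rho-\mu)^2}{(1-\lambda\mu)^2(1-\lambda\rho)}.
\end{equation}
Substitute this in \eqref{eq:poles} and take expectations.
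\end{proof}

\section*{S2. Proof of Theorem \ref{thm:main}(a) and (b)}

In \eqref{eq:simple} we may always assume $0<\alpha<1$, by taking $\nu_1=\nu_2$ if necessary.
Apply Lemma \ref{lem:rep} with
\[
\bm D=\diag(\alpha,1-\alpha),\quad \bm W=\bm D\diag(\nu_1,\nu_2),\quad \bm x=(1,1)^\top,\quad \bm F=(1-\alpha,-\alpha)^\top .
\]
Here \eqref{eq:T} is the minimum of $\bm z^\top\bm R\bm z$ subject to $\alpha z_1+(1-\alpha)z_2=1$, which equals \eqref{eq:simple}.
Hence $\mathcal S\subset\mathcal C$.
By \eqref{eq:envelope} and dominated convergence, $r(f)$ is continuous in $(\alpha,\nu_1,\nu_2)$.
So the extrema that define $\kall$ and $\klarge$ are attained.
Clearing denominators shows that $\mathcal S$ consists of the functions
\begin{equation}\label{eq:rational}
\frac{(1-\nu_1\rho)(1-\nu_2\rho)}{1-\lambda\rho},\qquad \nu_1,\nu_2\in[-1,1],\quad\lambda\text{ between }\nu_1\text{ and }\nu_2 .
\end{equation}

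\begin{lem}\label{lem:sandwich}
Let $f\in\mathcal C$ with $f(0)=1$.
There are $f_-,f_+\in\mathcal S$ such that $f_-\le f\le f_+$ on $[0,1)$, with equality at $\rho_0$.
\end{lem}

\begin{proof}
The map $\lambda\mapsto u=h_\lambda(\rho_0)$ is a bijection from $[-1,1]$ onto $[u_-,u_+]=[1-\rho_0,1+\rho_0]$.
In this variable,
\begin{equation}\label{eq:H}
h_\lambda(\rho)=H_\rho(u):=\frac{Au}{Bu+C},\qquad A=\rho_0(1-\rho^2),\quad B=\rho_0-\rho,\quad C=\rho(1-\rho_0^2),
\end{equation}
where $Bu+C=\rho_0u(1-\lambda\rho)>0$.
Thus $f(\rho)=\E_U[H_\rho(U)]$ for a random variable $U$ in $[u_-,u_+]$ whose law does not depend on $\rho$.
For every $\rho\in[0,1)$,
\[
H_\rho'''(u)=\frac{6AB^2C}{(Bu+C)^4}\ge0 .
\]

If $U$ is constant, take $f_\pm=f$.
Otherwise let $Y=U-u_-$ and $u_1=u_-+\E Y^2/\E Y\in(u_-,u_+]$.
Let $U_-$ equal $u_1$ with probability $(\E Y)^2/\E Y^2$, and $u_-$ otherwise.
It has the same first two moments as $U$.
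Let $q$ be the quadratic that matches $H_\rho$ at $u_-$ and $u_1$, and matches $H_\rho'$ at $u_1$.
The interpolation error is $H_\rho(u)-q(u)=H_\rho'''(\xi)(u-u_-)(u-u_1)^2/6\ge0$ for some $\xi\in[u_-,u_+]$.
Therefore
\[
f(\rho)\ge\E_U[q(U)]=\E_U[q(U_-)]=\E_U[H_\rho(U_-)]=:f_-(\rho).
\]
The same construction with $Y=u_+-U$ gives an error of the opposite sign, and hence a function $f_+\ge f$.
Since $H_{\rho_0}(u)=u$, equality holds at $\rho_0$.
Finally, for some $w\in[0,1]$ and $\lambda\in[-1,1]$,
\[
f_\pm(\rho)=wh_{\pm1}(\rho)+(1-w)h_\lambda(\rho)=\frac{(1\pm\rho)(1-\nu\rho)}{1-\lambda\rho},\qquad \nu=w\lambda\pm(1-w).
\]
Here $\lambda$ lies between $\mp1$ and $\nu$, so $f_\pm\in\mathcal S$ by \eqref{eq:rational}.
\end{proof}

\begin{proof}[Proof of (a)]
By Theorem \ref{thm:rep}, $\bar T(\bm x_0)\ge T(\bm x_0,\rho_0)\min_\lambda r(h_\lambda)$ and $\bar T(\bm x)\le T(\bm x,\rho_0)\max_\lambda r(h_\lambda)$ for every design $\bm x$.
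Now use $T(\bm x,\rho_0)\le T(\bm x_0,\rho_0)$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $r_-$ and $r_+$ be the minimum and maximum of $r$ over $\mathcal S_0$.
The constant function $1$ belongs to $\mathcal S_0$, so $r_+\ge1$.
By Lemma \ref{lem:sandwich} and scaling,
\begin{equation}\label{eq:cone}
r_-f(\rho_0)\le\E[f(\rho)]\le r_+f(\rho_0)\qquad\text{if }f\in\mathcal C\text{ and }f(\rho_0)\ge f(0).
\end{equation}
If instead $f(\rho_0)<f(0)$, some convex combination of $f$ and $f(0)h_1$ takes the value $f(0)$ at both $0$ and $\rho_0$.
By \eqref{eq:envelope} it dominates $f$.
Hence $\E[f(\rho)]\le r_+\max\{f(0),f(\rho_0)\}$ for all $f\in\mathcal C$.
With $v=T(\bm x_0,\rho_0)$ and $M=\max\{v,m\}$, we obtain $\bar T(\bm x)\le r_+M$ for every design.

Next let $a=(M-v)/\rho_0$ and $f=T(\bm x_0,\cdot)+ah_1$.
Then $f(\rho_0)=M+a\ge f(0)$, so \eqref{eq:cone} gives $\bar T(\bm x_0)+2a\ge r_-M$.
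Consequently,
\[
\eff(\bm x_0)\ge\frac{r_-}{r_+}-\frac{2(M-v)}{\rho_0M}.
\]

It remains to show that $v\ge m-2(p+1)\Delta$.
For $\bm x$ uniform on $\mathcal X$, symmetry gives $\E[\bm x\bm x^\top]=(1-c)\bm I+c\bm 1\bm 1^\top$, and $c\le0$ because $\E[(\bm 1^\top\bm x)^2]\le1$.
Since $\bm K(\rho_0)\bm 1=\bm 0$, averaging gives $v\ge\tr\bm K(\rho_0)$.
At $\rho_0$ we have $\bm K=\bm R-\bm R^{1/2}\bm\Pi\bm R^{1/2}$, where $\bm\Pi$ is an orthogonal projection of rank $p+1$.
Since $\tr\bm R=m$ and $\|\bm R\|\le2\Delta$, the claim follows.
\end{proof}

\section*{S3. Proof of Theorem \ref{thm:main}(c)}

We construct a network with two competing designs whose precision curves are prescribed.
The first wins narrowly at $\rho_0$, and every design far from it or its negative loses there.

\begin{lem}\label{lem:realize}
Let $g_l=c_lf_l$, where $f_l\in\mathcal S$ and $0<c_l\le1$ for $l=1,2$, and suppose that $g_1(\rho_0)>g_2(\rho_0)$.
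Consider one of the following cases:
\begin{enumerate}
\item[(A)] $p=n-3$;
\item[(B)] $p\ge22$ is fixed and $g_1(\rho_0)>1$;
\item[(C)] $p\ge1$ is fixed, $c_1=c_2=1$, and $f_2(\rho)=1-\eta\rho$ with $-1\le\eta\le0$.
\end{enumerate}
For each $\varepsilon>0$ there is a sequence of connected networks with $n\to\infty$, $\Delta/m=O(1/n)$ and $p$ covariates on which every locally optimal design has efficiency at most $\E[g_1(\rho)]/\E[g_2(\rho)]+\varepsilon$.
\end{lem}

\begin{proof}
\emph{Step 1: a weighted network for (A) and (B).}
Write
\[
\frac1{f_1(\rho)}=\sum_{i=1}^2\frac{\alpha_i}{1-\nu_i\rho},\qquad \frac1{f_2(\rho)}=\sum_{j=1}^2\frac{\alpha_j'}{1-\eta_j\rho},
\]
where each pair of weights is positive and sums to one.
Fix $\delta\in(0,1)$, and put $\alpha_0''=1-\delta$ and $\alpha_1''=\delta$.
There are eight blocks of nodes, indexed by $(i,j,k)\in\{1,2\}^2\times\{0,1\}$, with weights $a_{ijk}=\alpha_i\alpha_j'\alpha_k''$.
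Every node $u$ carries two signs $s_u$ and $t_u$, and each block has $N$ nodes for each of the four sign pairs.
Thus $n=32N$, and the vectors $\bm s$ and $\bm t$ belong to $\mathcal X$.
For $u,v$ in the same block, including $u=v$, let
\[
w^*_{uv}=\tfrac14a_{ijk}(1+\nu_is_us_v)(1+\eta_jt_ut_v)\in[0,1],
\]
and let $w^*_{uv}=0$ across blocks.
The row sums of $\bm W^*$ are $d^*_u=Na_{ijk}$, and their total is $m^*=4N^2$.
Put $\bm D^*=\diag(d_u^*)$.

In Steps 1--3, orthogonality refers to the inner product $\ip{\bm y}{\bm z}=\bm y^\top\bm D^*\bm z/m^*$.
Under the probability weights $d^*_u/m^*$, the labels $i,j,k,s,t$ are independent.
The operator $\bm P=(\bm D^*)^{-1}\bm W^*$ is self-adjoint.
Let $\mathcal U_1$, $\mathcal U_s$, $\mathcal U_t$ and $\mathcal U_{st}$ consist of the vectors that are constant on blocks, multiplied entrywise by $1$, $s_u$, $t_u$ and $s_ut_u$, respectively.
These spaces are mutually orthogonal and have dimension $8$.
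On them, $\bm P$ multiplies the entries in block $(i,j,k)$ by $1$, $\nu_i$, $\eta_j$ and $\nu_i\eta_j$, respectively.
It vanishes on the orthogonal complement $\mathcal U_0$ of their sum.
Define
\[
T^*(\bm x,\rho)=\min_{\bm z\in\col\bm F}\ip{\bm x-\bm z}{(\bm I-\rho\bm P)(\bm x-\bm z)} .
\]
For designs, $0\le T^*\le2$.

\emph{Step 2: covariates for (A) and (B).}
Let $\phi_l(0)=\sqrt{c_l}$, and define $\phi_l(1)\ge\sqrt{c_l}$ by $(1-\delta)c_l+\delta\phi_l(1)^2=1$.
Let $\bm e_1$ and $\bm e_2$ be the unit vectors with entries $s_u\phi_1(k)$ and $t_u\phi_2(k)$.
Choose $\bm F$ so that
\[
\col\bm F=(\mathcal U_s\cap\bm e_1^\perp)\oplus(\mathcal U_t\cap\bm e_2^\perp)\oplus\mathcal V .
\]
In case (A), take $\mathcal V=(\mathcal U_s\oplus\mathcal U_t)^\perp$ and set $\zeta=0$.
In case (B), let $\mathcal V$ be spanned by $\bm 1$, $\mathcal U_{st}$ and any $(p-22)$-dimensional subspace of $\mathcal U_0$, and set $\zeta=1$.
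In both cases $\col\bm F$ contains $\bm 1$ and has dimension $p+1$.

The minimization in $T^*$ separates over the invariant subspaces $\mathcal U_s$, $\mathcal U_t$ and $(\mathcal U_s\oplus\mathcal U_t)^\perp$.
On $\mathcal U_s$, the only constraint is that the residual has inner product $\ip{\bm x}{\bm e_1}$ with $\bm e_1$.
By the Cauchy--Schwarz inequality and the independence of $i$ and $k$, the minimum there is
\[
\frac{\ip{\bm x}{\bm e_1}^2}{\ip{\bm e_1}{(\bm I-\rho\bm P)^{-1}\bm e_1}}=f_1(\rho)\ip{\bm x}{\bm e_1}^2 .
\]
For a design $\bm x$ we have $|\ip{\bm x}{\bm e_1}-\sqrt{c_1}\ip{\bm x}{\bm s}|\le\delta\phi_1(1)\le\sqrt\delta$.
So this minimum is within $4\sqrt\delta$ of $g_1(\rho)\ip{\bm x}{\bm s}^2$.
Likewise, the minimum on $\mathcal U_t$ is within $4\sqrt\delta$ of $g_2(\rho)\ip{\bm x}{\bm t}^2$.
The third minimum lies between $0$ and $\zeta(1-\ip{\bm x}{\bm s}^2-\ip{\bm x}{\bm t}^2)$.
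In case (B) this holds because $\mathcal V\supset\mathcal U_{st}$ and $\bm P\succeq0$ on $\mathcal U_1\oplus\mathcal U_0$.
With $g=\max\{g_2,\zeta\}$, we conclude that
\begin{equation}\label{eq:three}
\begin{gathered}
T^*(\bm x,\rho)\le g_1(\rho)\ip{\bm x}{\bm s}^2+g(\rho)\bigl(1-\ip{\bm x}{\bm s}^2\bigr)+8\sqrt\delta,\\
T^*(\bm s,\rho)\ge g_1(\rho)-8\sqrt\delta,\qquad T^*(\bm t,\rho)\ge g_2(\rho)-8\sqrt\delta .
\end{gathered}
\end{equation}

\emph{Step 3: case (C).}
Drop the indices $j$ and $k$, so that there are two blocks with weights $\alpha_1,\alpha_2$ and $n=8N$.
Replace $\eta_j$ by $\eta$.
Let $\col\bm F$ be spanned by $\bm 1$, the line $\mathcal U_s\cap\bm s^\perp$, and any $(p-1)$-dimensional subspace of $\mathcal U_0$.
As above, the minimum on $\mathcal U_s$ is $f_1(\rho)\ip{\bm x}{\bm s}^2$.
On $\mathcal U_s^\perp$ the eigenvalues of $\bm P$ are $1$, $\eta$, $\nu_i\eta$ and $0$, and all of them are at least $\eta$.
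Also, $\bm t$ is an eigenvector with eigenvalue $\eta$ that is orthogonal to $\col\bm F$.
Hence \eqref{eq:three} holds with $g=g_2$ and $\delta=0$.

\emph{Step 4: a simple connected network.}
Join each pair $u<v$ independently with probability $w^*_{uv}$, and let $\bm Z$ be the centered adjacency matrix.
In $\E[\tr\bm Z^4]$, a term $Z_{ab}Z_{bc}Z_{cd}Z_{da}$ has mean zero unless $a=c$ or $b=d$.
So $\E[\tr\bm Z^4]\le2n^3$, and $\|\bm Z\|\le(4n^3)^{1/4}$ with probability at least $1/2$.
By Hoeffding's inequality, all row sums of $\bm Z$ are at most $n^{3/4}$ in absolute value with probability tending to one.
Fix an outcome with both properties, and add the missing edges of one path through all the nodes.
The resulting graph is simple and connected, and
\[
\|\bm W-\bm W^*\|+\|\bm D-\bm D^*\|=O(n^{3/4}).
\]
In particular, $m/m^*\to1$ and $\Delta/m=O(1/n)$.

We have $\bm D^*-\rho\bm W^*\succeq(1-\rho)\bm D^*$, and every $d_u^*$ is of order $n$.
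For fixed $\rho<1$ and $\delta$, the matrix $\bm D-\rho\bm W$ therefore lies between $1-o(1)$ and $1+o(1)$ times $\bm D^*-\rho\bm W^*$.
Keeping the same $\bm F$, we get from \eqref{eq:T} that
\[
\max_{\bm x\in\mathcal X}\,\bigl|T(\bm x,\rho)/m^*-T^*(\bm x,\rho)\bigr|\to0 .
\]
The left side is bounded uniformly in $\rho$ and $n$, so its prior expectation also tends to zero.

\emph{Step 5: the efficiency.}
The margin $\gamma=g_1(\rho_0)-g(\rho_0)$ is positive and does not depend on $\delta$ or $n$.
If $\bm x_0$ is locally optimal, then $T^*(\bm x_0,\rho_0)\ge T^*(\bm s,\rho_0)-o(1)$.
By \eqref{eq:three}, $\gamma(1-\ip{\bm x_0}{\bm s}^2)\le16\sqrt\delta+o(1)$.
Using \eqref{eq:three} again, with $g\le2$, we get
\[
\frac{\bar T(\bm x_0)}{m^*}\le\E[g_1(\rho)]+\Bigl(8+\frac{32}{\gamma}\Bigr)\sqrt\delta+o(1),\qquad
\frac{\bar T(\bm t)}{m^*}\ge\E[g_2(\rho)]-8\sqrt\delta-o(1).
\]
Take $\delta$ small and then $n$ large.
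\end{proof}

\begin{proof}[Proof of (c)]
The ratio in Lemma \ref{lem:realize} equals $[r(f_1)/r(f_2)]\cdot[g_1(\rho_0)/g_2(\rho_0)]$.
For $\kall$, let $f_1$ and $f_2$ minimize and maximize $r$ among the $h_\lambda$.
Choose $c_1,c_2$ so that $g_1(\rho_0)/g_2(\rho_0)$ is slightly above one, and use (A).

For $\klarge$, choose $f_1\in\mathcal S_0$ with $f_1(\rho_0)>1$ and $r(f_1)$ arbitrarily close to $r_-$.
This is possible: if a minimizer has $f(\rho_0)=1$, moving $\nu_1$ and $\nu_2$ slightly toward $-1$ strictly increases $f(\rho_0)$.
Let $f_2\in\mathcal S_0$ attain $r_+$.
Take $c_2=1/f_2(\rho_0)$ and $c_1$ slightly above $1/f_1(\rho_0)$, and use (B).

If $\rho_0=\mu$, then $r_+=1$ by concavity, and every affine $f_2$ has $r(f_2)=1$.
Since $1<f_1(\rho_0)\le1+\rho_0$, we can choose $\eta\in[-1,0]$ with $1-\eta\rho_0$ slightly below $f_1(\rho_0)$.
Now use (C).
\end{proof}

\section*{S4. Proofs of Corollaries \ref{cor:mean} and \ref{cor:point}}

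\begin{proof}[Proof of Corollary \ref{cor:mean}]
The inequalities in (i) follow from \eqref{eq:rep} and concavity.
Sharpness follows from the converse in Theorem \ref{thm:rep} and continuity in $\lambda$.

For (ii), we have $r(h_\lambda)\le h_\lambda(\mu)/h_\lambda(\rho_0)$, with equality at $\lambda=\pm1$.
The right side is nonincreasing in $\lambda$ if $\rho_0\ge\mu$, and nondecreasing if $\rho_0\le\mu$.
So the maximum of $r(h_\lambda)$ is at $\lambda=-1$ or $\lambda=1$, respectively, and
\[
\kall=\min_\lambda\frac{\E[h_\lambda(\rho)]}{1-\mu}\cdot\frac{1-\lambda\rho_0}{1+\rho_0}\quad(\rho_0\ge\mu),\qquad
\kall=\min_\lambda\frac{\E[h_\lambda(\rho)]}{1+\mu}\cdot\frac{1-\lambda\rho_0}{1-\rho_0}\quad(\rho_0\le\mu).
\]
At $\rho_0=\mu$ both expressions equal $\kappa_*$.
The minimum is then attained at some $\lambda\in(-1,1)$, because both endpoints are maximizers.
For this $\lambda$, the first product is strictly decreasing in $\rho_0$ and the second is strictly increasing.
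This proves (ii).

For (iii), let $|\lambda|<1$, and put $\ell=(\lambda-\mu)/(1-\lambda\mu)$ and $\xi=(\ell+\mu)/(1-\mu^2)$.
The map $\lambda\mapsto\ell$ is a bijection of $(-1,1)$, and $1-\lambda\rho=(1-\lambda\mu)[1-\xi(\rho-\mu)]$.
By \eqref{eq:h}, \eqref{eq:remainder} and the symmetry of the prior,
\[
1-r(h_\lambda)=\frac{1-\ell^2}{(1-\mu^2)^2}\,\E\left[\frac{(\rho-\mu)^2}{1-\xi(\rho-\mu)}\right]
=\frac{1-\ell^2}{(1-\mu^2)^2}\,\E\left[\frac{(\rho-\mu)^2}{1-\xi^2(\rho-\mu)^2}\right].
\]
The denominators are positive, since $|\xi|<1/(1-\mu)$ and $|\rho-\mu|<1-\mu$ almost surely.
Replacing $\ell$ by $|\ell|$ does not decrease $|\xi|$, so $r(h_\lambda)$ has a minimizer with $\lambda\ge\mu$.
For this minimizer $h_\lambda(\mu)\ge1$, that is, $h_\lambda\in\mathcal S_0$.
Hence $\klarge\le\kappa_*$, and Theorem \ref{thm:main}(a) and (c) give the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:point}]
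The ratio $r(h_\lambda)$ is monotone in $\lambda$, with end values $(1\pm\rho_t)/(1\pm\rho_0)$.
This gives $\kall$.
For $f\in\mathcal S_0$, use \eqref{eq:H} to write $r(f)=\E_U[H(U)]/\E_U[U]$, where $H=H_{\rho_t}$ and $\E_U[U]\ge1$.
If $\rho_t\ge\rho_0$, then $B\le0$, so $H$ is convex and $H(u)/u$ is nondecreasing.
By Jensen's inequality,
\[
\frac{1-\rho_t^2}{1-\rho_0\rho_t}=H(1)\le r(f)\le\frac{H(1+\rho_0)}{1+\rho_0}=\frac{1+\rho_t}{1+\rho_0}.
\]
If $\rho_t\le\rho_0$, both inequalities are reversed.
The two bounds are attained by $h_{\rho_0}$ and $h_1$, which belong to $\mathcal S_0$.
The first bound divided by the second is $1-(\rho_t-\rho_0)/(1-\rho_0\rho_t)$, which gives $\klarge$.
\end{proof}

\section*{S5. Proof of Theorem \ref{thm:alg}}

\begin{proof}[Proof of (a)]
Let $Q(\bm y)=\bm y^\top\bar{\bm K}\bm y$ and $Q_*=\max_{\mathcal X}Q$.
We use only that $\bar{\bm K}\succeq0$ and $\bar{\bm K}\bm 1=\bm 0$.
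Expectations in this proof refer to the algorithm.

\emph{Step 1: relaxation.}
Fix an integer $k\ge1$.
Maximize $\mathcal L(Q)$ over linear functionals $\mathcal L$ on the polynomials of degree at most $2k+2$ on $\{-1,1\}^n$, subject to
\[
\mathcal L(1)=1,\qquad \mathcal L(q^2)\ge0\ \text{ whenever }\deg q\le k+1,\qquad \mathcal L\bigl((\bm 1^\top\bm x)^2\bigr)\le2n .
\]
This is a semidefinite program of size $n^{O(k)}$.
Evaluation at a design is feasible, so $\mathcal L(Q)\ge Q_*$.
The feasible set is bounded, and the uniform distribution on the cube is strictly feasible, with identity moment matrix.
The program can therefore be solved to any accuracy in polynomial time.
Since $Q_*\ge\tr\bar{\bm K}$, as in Section S2, numerical errors can be absorbed in $\varepsilon$.

\emph{Step 2: conditioning.}
Let $1_\omega$ be the indicator of an assignment $\omega$ of signs to at most $k$ users.
Since $1_\omega=1_\omega^2$, the numbers $\mathcal L(1_\omega)$ form consistent probability distributions.
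If $\mathcal L(1_\omega)>0$, the functional $q\mapsto\mathcal L(1_\omega q)/\mathcal L(1_\omega)$ is nonnegative on squares of affine functions.
It thus has a mean vector $\bm a$ and a covariance matrix $\bm\Sigma\succeq0$, with $\Sigma_{ii}=1-a_i^2$.
If $\mathcal L(1_\omega)=0$, then $\mathcal L(1_\omega q)=0$ for $\deg q\le2$, because a positive semidefinite matrix with zero diagonal vanishes.

Choose $l$ uniformly in $\{0,\dots,k-1\}$, choose $l$ users independently and uniformly, and draw their signs $\omega$ with probabilities $\mathcal L(1_\omega)$.
By linearity,
\begin{equation}\label{eq:cond}
\E[Q(\bm a)+\tr(\bar{\bm K}\bm\Sigma)]=\mathcal L(Q),\qquad \E[(\bm 1^\top\bm a)^2]\le2n .
\end{equation}
Conditioning further on $x_j=\pm1$, which has probability $(1\pm a_j)/2$, changes $a_i$ by $\pm\Sigma_{ij}/(1\pm a_j)$.
This increases the expectation of $a_i^2$ by $\Sigma_{ij}^2/(1-a_j^2)\ge\Sigma_{ij}^2$.
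If $a_j^2=1$, then $\Sigma_{ij}=0$ and nothing changes.
Since $n^{-1}\sum_ia_i^2\in[0,1]$, summing these increases over $k$ steps gives
\begin{equation}\label{eq:decor}
\E\Bigl[n^{-2}\sum_{i,j}\Sigma_{ij}^2\Bigr]\le1/k .
\end{equation}

\emph{Step 3: damped threshold rounding.}
Fix $\omega$, draw $\bm G\sim N(\bm 0,\bm\Sigma)$, and put $c=\sqrt{2/\pi}$ and $\sigma_i=\sqrt{\Sigma_{ii}}$.
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.
Define $\tau_i$ by $2\Phi(\tau_i)-1=ca_i$, and set
\[
\vartheta_i=\frac{c\sigma_i}{2\varphi(\tau_i)},\qquad y_i=(1-\vartheta_i)ca_i+\vartheta_i\operatorname{sign}(G_i/\sigma_i+\tau_i),
\]
with $y_i=ca_i$ if $\sigma_i=0$.
The even function $(2\Phi(\tau)-1)^2+4\varphi(\tau)^2$ equals $c^2$ at zero.
Its derivative $4\varphi(\tau)[2\Phi(\tau)-1-2\tau\varphi(\tau)]$ is nonnegative for $\tau\ge0$.
Hence $4\varphi(\tau_i)^2\ge c^2\sigma_i^2$, so $\vartheta_i\le1$ and $y_i\in[-1,1]$.
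Moreover, $|ca_i|<0.8$ gives $|\tau_i|<1.3$, so $\vartheta_i\le3\sigma_i$.

For a standard normal $Z$, we have $\E[\operatorname{sign}(Z+\tau)]=2\Phi(\tau)-1$ and $\E[Z\operatorname{sign}(Z+\tau)]=2\varphi(\tau)$.
Given $\omega$, it follows by Gaussian regression that $\E[\bm y]=c\bm a$ and $\E[\bm y\bm G^\top]=c\bm\Sigma$.
So $\bm y-c(\bm a+\bm G)$ has mean zero and is uncorrelated with $\bm G$.
Therefore $\E[\bm y\bm y^\top\mid\omega]\succeq c^2(\bm a\bm a^\top+\bm\Sigma)$, and \eqref{eq:cond} gives
\[
\E[Q(\bm y)]\ge(2/\pi)Q_* .
\]

The inequality of \citet{gebelein} says that functions of two jointly normal variables have absolute correlation at most that of the variables themselves.
The standard deviation of $y_i$ is at most $\vartheta_i\le3\sigma_i$, so $|\operatorname{cov}(y_i,y_j\mid\omega)|\le9|\Sigma_{ij}|$.
By \eqref{eq:cond} and \eqref{eq:decor}, the average $\bar y=\bm 1^\top\bm y/n$ satisfies
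\[
\E[\bar y^2]\le2/n+9/\sqrt k .
\]

\emph{Step 4: exact balance.}
The vector $\bm y'=(\bm y-\bar y\bm 1)/(1+|\bar y|)$ lies in $[-1,1]^n$ and has sum zero.
While two coordinates lie in $(-1,1)$, move them with their sum fixed until one reaches $\pm1$.
By convexity, one of the two directions does not decrease $Q$.
At most one coordinate remains in $(-1,1)$ at the end, and it equals $0$ because the sum is zero.
Give it the better sign.
The result is $\bm x\in\mathcal X$ with $Q(\bm x)\ge Q(\bm y')$.
Since $\bar{\bm K}\bm 1=\bm 0$,
\[
Q(\bm y)=(1+|\bar y|)^2Q(\bm y')\le Q(\bm x)+3|\bar y|Q_* .
\]
The expected efficiency is thus at least $2/\pi-3(2/n+9/\sqrt k)^{1/2}$.
Take $k$ of order $\varepsilon^{-4}$, and use exhaustive search when $n=O(\varepsilon^{-2})$.
\end{proof}

\begin{proof}[Proof of (b)]
For a rational positive semidefinite $q\times q$ matrix $\bm A$, let $V(\bm A)$ be the maximum of $\bm z^\top\bm A\bm z$ over $\{-1,1\}^q$, or equivalently over $[-1,1]^q$.
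Approximating $V(\bm A)$ within any constant factor larger than $2/\pi$ is NP-hard.
This is Theorem 1.3 of \citet{briet}, where it is stated for $\sqrt{V(\bm A)}$.

Fix a small rational $\delta>0$.
Since $V(\bm A)\ge\tr\bm A$, adding $(\delta\tr\bm A/q)\bm I$ changes $V(\bm A)$ by a factor of at most $1+\delta$.
After scaling to trace one, we may assume that $0\prec\bm A\preceq\bm I$ and $V(\bm A)\ge1$.
Write $\bm A^{-1}-\bm I=\bm C^\top\bm C$, where $\bm C$ is rational and has a polynomial number $h$ of rows.
To find $\bm C$, apply symmetric Gaussian elimination, and write each pivot $a/b=ab/b^2$ as a sum of squares using the binary expansion of $ab$.

Let $L=\lceil\sqrt h/\delta\rceil$.
Form $\bm M$ by stacking $L^2$ copies of $\bm I_q$ above $L\bm C$, and let $n'$ be its number of rows.
Then $\bm M^\top\bm M=L^2\bm A^{-1}$, so the orthogonal projection onto $\col\bm M$ is $\bm\Pi=L^{-2}\bm M\bm A\bm M^\top$.
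Let $\bm u\in[-1,1]^{n'}$.
If its last $h$ coordinates vanish, then $\|\bm\Pi\bm u\|^2=L^2\bar{\bm u}^\top\bm A\bar{\bm u}$, where $\bar{\bm u}\in[-1,1]^q$ is the average of its $L^2$ blocks.
The last $h$ coordinates change $\|\bm\Pi\bm u\|$ by at most $\sqrt h$.
Hence $\max_{\bm u}\|\bm\Pi\bm u\|$ lies within a factor $1\pm\delta$ of $L\sqrt{V(\bm A)}$.

Take the perfect matching on $2n'$ users that joins $i$ to $n'+i$.
Let $\col\bm F$ be spanned by all vectors $(\bm z,\bm z)$ and by the vectors $(\bm z,-\bm z)$ with $\bm\Pi\bm z=\bm 0$.
For a design $\bm x=(\bm x',\bm x'')$, formula \eqref{eq:T} gives
\[
\bar T(\bm x)=2(1+\mu)\|\bm\Pi\bm u\|^2,\qquad \bm u=(\bm x'-\bm x'')/2 .
\]
Every $\bm u\in\{-1,1\}^{n'}$ arises from the balanced design $(\bm u,-\bm u)$, and $\|\bm\Pi\bm u\|$ is maximized at such a vector.
For small $\delta$, a design with efficiency at least $2/\pi+\varepsilon$ would therefore approximate $V(\bm A)$ within the factor $2/\pi+\varepsilon/2$.
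\end{proof}

\end{document}
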